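\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\Meas{{\mathrm{Meas}}}
\def\Aut{{\mathrm{Aut}}}
\def\GL{{\mathrm{GL}}}
\def\Prob{{\mathrm{Prob}}}
\def\ab{{\mathrm{ab}}}
\def\Gt{\widetilde{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Measures for $p$-class Towers of Real Quadratic Fields via Random Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $p$, Boston, Bush and Hajir model the $p$-class tower group of a real quadratic field by a pro-$p$ group with $g$ generators and $g+1$ random relations, all inverted by an involution $\sigma$. Their main theorem is a formula for the probability of obtaining a given finite group. We give a short proof of it. Once $\sigma$ is adjoined to the free group, the $g+1$ relations become a single random automorphism, and the formula follows from one transitive group action. The only objects that we have to count explicitly are spanning tuples in vector spaces over $\F_p$.
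\end{abstract}

\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} weight a finite abelian $p$-group $A$ by $1/|\Aut(A)|$ as a candidate for the $p$-class group of an imaginary quadratic field, and by $1/(|A||\Aut(A)|)$ in the real case. Boston, Bush and Hajir extended these predictions to the Galois group $G_K$ of the maximal unramified pro-$p$ extension of $K$, first for imaginary quadratic $K$ \cite{BBH1} and then for real quadratic $K$ \cite{BBH2}. They define the measure of a group by choosing relations at random. The main theorem in the real case \cite[Theorem~2.22]{BBH2} evaluates this measure in closed form.

Their proof adapts an argument of Boston and Wood \cite[Section~4]{BW}. It rests on a series of lemmas about how many elements of a $p$-group are fixed or inverted by an involution $\sigma$, and how these elements are distributed over a quotient. Pink and Rubio \cite[Section~3]{PR} prove such facts by induction in their treatment of the imaginary case. Liu, Wood and Zureick-Brown \cite[Section~7]{LWZB} obtain the same formula by specializing a much more general theory of random groups with operators.

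Here we show that this enumeration can be bypassed. Adjoining $\sigma$ to a free group on $g$ inverted generators gives a group generated by $g+1$ involutions. This is also the number of relations, and a tuple of relations turns out to be the same thing as an automorphism $\alpha$ of the larger group which is trivial modulo the Frattini subgroup. The relations then say that $\alpha(x)=x$ for all $x$. Automorphisms permute the surjections onto a given quotient transitively. So if there are $n$ surjections, each is fixed by $\alpha$ with probability $1/n$, and we never need to know $n$.

The idea of taking the fixed quotient of a random automorphism is due to Friedman and Washington \cite{FW}. Boston and Ellenberg \cite{BE} carried it over to pro-$p$ braid groups, and showed that a conjectural transitivity on surjections gives probabilities with $|\Aut|$ in the denominator. Theirs is the closest antecedent of our argument. Liu \cite{Liu} used orbits on surjections to compute the moments of a model of this kind built from Demu\v{s}kin groups with an involution. What we add is the observation that the model of \cite{BBH2} is already exactly of this type, for each $g$ and at each finite level, and that transitivity is nearly immediate for it.

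The proof occupies Section~2. Definitions and standard facts are collected in Section~\ref{ss-prelim}. In Section~\ref{ss-aut} we replace relations by automorphisms, and in Section~\ref{ss-formula} we state and prove the formula (Theorem~\ref{thm-main}). Section~\ref{ss-examples} contains two examples.

\section{Schur$+1$ $\sigma$-groups}

\subsection{Preliminaries}\label{ss-prelim}

Throughout, $p$ is an odd prime and $g\geq 1$. An involution is an element of order exactly $2$, and subgroups of pro-$p$ groups are understood to be closed. For a pro-$p$ group $G$, we write $\Phi(G)$ for the Frattini subgroup, $d(G)$ for the generator rank (or simply the rank), and $r(G)=\dim H^2(G,\F_p)$. For a normal subgroup $R$ of $G$, put $R^*=R^p[G,R]$. Set $P_0(G)=G$, $P_{k+1}(G)=P_k(G)^*$ and $G_k=G/P_k(G)$. The least $c$ with $P_c(G)=1$ is the $p$-class of $G$.

A {\em GI-automorphism} of $G$ is an involution $\sigma\in\Aut(G)$ that inverts $G^{\ab}$. For finite $G$, we let $y(G)$ be the number of elements of $G$ fixed by $\sigma$, and $\Aut_\sigma(G)$ the centralizer of $\sigma$ in $\Aut(G)$. The next two definitions are those of \cite{BBH2}.

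\begin{definition}\label{def-schur}
A {\em Schur$+1$ $\sigma$-group of rank $g$} is a pro-$p$ group $H$ with $d(H)=g$, $r(H)\in\{g,g+1\}$ and $H^{\ab}$ finite, having a GI-automorphism that inverts $H^2(H,\F_p)$. Its quotients $H_k$ for $k \geq 1$ are called {\em Schur$+1$ $\sigma$-ancestor groups}.
\end{definition}

Let $F$ be free pro-$p$ on $x_1,\dots,x_g$, with the automorphism $\sigma: x_i\mapsto x_i^{-1}$. For $k\geq 1$, let $X_k$ be the set of elements of $\Phi(F_k)$ inverted by $\sigma$. For a tuple $v$ in $F_k$, let $\langle v\rangle$ be the normal subgroup of $F_k$ generated by its entries.

\begin{definition}
For a finite $p$-group $G$ of rank $g$, put
\[ \Meas_k(G)=\frac{|\{v\in X_k^{g+1} \mid F_k/\langle v\rangle\cong G\}|}{|X_k|^{g+1}}. \]
If $G$ has $p$-class $c$, then $\Meas(G)$ is the common value of $\Meas_k(G)$ for $k>c$. (That these values agree will come out of the proof.)
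\end{definition}

We use three standard facts. For (A) and (B), see \cite[Section~5.1]{Gor} and \cite[Section~3.9]{NSW}.
\begin{itemize}
\item[(A)] In a finitely generated pro-$p$ group $P$, a set that generates modulo $\Phi(P)$ generates $P$. If $N\subseteq R$ are normal in $P$ and $NR^*=R$, then $N=R$. If $P$ is finite, an automorphism that is trivial on $P/\Phi(P)$ has $p$-power order.
\item[(B)] If $H=F/M$ with $M\subseteq\Phi(F)$, then $H^2(H,\F_p)$ is dual to $M/M^*$, compatibly with all automorphisms of $F$ preserving $M$. If $H^{\ab}$ is finite, then $r(H)\geq g$.
\item[(C)] Two involutions $s,t$ whose product has odd order are conjugate. Indeed, if $w$ is the square root of $ts$ among the powers of $ts$, then $wsw^{-1}=w^2s=t$.
\end{itemize}

\begin{lemma}\label{lem-tilde}
Let $G$ be a finite $p$-group with a GI-automorphism $\sigma$, and put $\Gt=G\rtimes\{1,\sigma\}$. The isomorphism classes of $G$ and $\Gt$ determine each other, and
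\[ |\Aut(\Gt)|=|\Aut_\sigma(G)|\,|G|/y(G). \]
\end{lemma}

\begin{proof}
The group $G$ is the unique Sylow $p$-subgroup of $\Gt$. Conversely, the product of two GI-automorphisms has odd order by (A), so they are conjugate by (C), and they give isomorphic groups $\Gt$. (This conjugacy is well known; see \cite[Section~3.1]{BW}.)

By (C), the involutions of $\Gt$ form one conjugacy class, of size $|G|/y(G)$. This class is the orbit of $\sigma$ under $\Aut(\Gt)$, and the stabilizer of $\sigma$ is $\Aut_\sigma(G)$.
\end{proof}

\subsection{Measures and automorphisms}\label{ss-aut}

Fix $k\geq 1$, and put $E=F_k\rtimes\{1,\sigma\}$ and $\Phi=\Phi(F_k)$. The finite group $E$ is generated by the tuple of involutions
\[ s=(s_0,s_1,\dots,s_g)=(\sigma,\,x_1\sigma,\dots,x_g\sigma). \]
The subgroup $\Phi$ is characteristic in $E$, and {\em generation of $E$ can be tested modulo $\Phi$}. Indeed, if a subgroup $L$ satisfies $L\Phi=E$, then $(L\cap F_k)\Phi=F_k$, so $L\supseteq F_k$ by (A), and $L=E$. The same test then applies to $E/N$ for any normal subgroup $N\subseteq \Phi$.

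For a group $\Gamma$, let $B(\Gamma)$ be the set of $(g+1)$-tuples of involutions that generate $\Gamma$. From now on, probabilities refer to a uniformly random $\alpha\in\Aut(E)$.

\begin{lemma}\label{lem-uniform}
The map $\alpha\mapsto\alpha(s)$ is a bijection $\Aut(E)\to B(E)$. For every normal subgroup $N\subseteq\Phi$ of $E$, the tuple $\alpha(s)\bmod N$ is uniformly distributed on $B(E/N)$.
\end{lemma}

\begin{proof}
Let $t\in B(E)$. Involutions lie outside $F_k$, so $t_it_0\in F_k$, and $x_i\mapsto t_it_0$ defines an endomorphism of $F_k$. Since conjugation by $t_0$ inverts each $t_it_0$, we can extend it to $E$ by $\sigma\mapsto t_0$. The extension sends $s$ to $t$, so it is onto, and hence an automorphism. It is unique because $s$ generates $E$.

An involution $eN$ of $E/N$ lifts to the involution $e^{|N|}$ of $E$, since $|N|$ is odd. Lifts of a generating tuple still generate, so every element of $B(E/N)$ has the form $\alpha(s)\bmod N$. The fibers of $\alpha\mapsto\alpha(s)\bmod N$ are the right cosets of the group of automorphisms inducing the identity on $E/N$, so they have equal size.
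\end{proof}

Let $N_\alpha$ be the normal subgroup of $E$ generated by all $\alpha(e)e^{-1}$ with $e\in E$. Homomorphisms that agree on $s$ are equal, so the $g+1$ elements $\alpha(s_i)s_i$ already generate $N_\alpha$ as a normal subgroup. Thus, for $N$ as in Lemma~\ref{lem-uniform},
\begin{equation}\label{eq-contain}
\Prob(N_\alpha\subseteq N)=\Prob\bigl(\alpha(s)\equiv s \bmod N\bigr)=\frac{1}{|B(E/N)|}.
\end{equation}

\begin{lemma}\label{lem-model}
There is a bijection $v\mapsto\alpha$ from $X_k^{g+1}$ to $\{\alpha\in\Aut(E)\mid N_\alpha\subseteq\Phi\}$ under which $\langle v\rangle=N_\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-uniform}, to give such an $\alpha$ is to choose an involution $\alpha(s_i)$ in each coset $\Phi s_i$, as any such choice generates $E$. The involutions in $\Phi\sigma$ are the elements of $X_k\sigma$. Using (C), fix $w_i\in E$ with $s_i=w_i\sigma w_i^{-1}$. The choices are then exactly
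\[ \alpha(s_i)=w_iv_i\sigma w_i^{-1}, \qquad v=(v_0,\dots,v_g)\in X_k^{g+1}. \]
Now $\alpha(s_i)s_i=w_iv_iw_i^{-1}$, so $N_\alpha$ is the normal closure of the $v_i$ in $E$. This is $\langle v\rangle$, because $\sigma$ inverts each $v_i$.
\end{proof}

\subsection{The formula for the measure}\label{ss-formula}

The proof in \cite{BBH2} first counts the $\sigma$-equivariant surjections $F\to G$. It then counts the inverted elements in each coset of $R^*$ in a kernel $R$. Finally it cancels the resulting factors against $|X_c|^{g+1}$, using the fact that the number of inverted elements is multiplicative in exact sequences. In the argument below, none of these numbers is computed. We simply apply Lemma~\ref{lem-uniform} with $N=R$, $R^*$ and $\Phi$.

Write $\eta_j=\eta_j(p)=\prod_{i=1}^j(1-p^{-i})$. For $m\leq g+1$, the probability that $g+1$ independent uniform vectors span $\F_p^m$ is
\[ \rho_m=\prod_{i=0}^{m-1}(1-p^{i-g-1})=\frac{\eta_{g+1}}{\eta_{g+1-m}}. \]

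\begin{proposition}\label{prop-count}
Let $G=F_k/R$, where $R\subseteq\Phi$ is a $\sigma$-invariant normal subgroup of $F_k$. Suppose that $V=R/R^*$ has dimension $m\leq g+1$ and is inverted by $\sigma$. Then
\[ \Meas_k(G)=\frac{p^g\,|\GL_g(\F_p)|}{|\Aut(\Gt)|}\,\rho_m. \]
\end{proposition}

\begin{proof}
We have $\Gt=E/R$. Each $s_i$ acts on $V$ as $-1$, so the coset $Vs_i$ in $E/R^*$ consists of involutions. As generation is tested modulo $\Phi$, the elements of $B(E/R^*)$ congruent to $s$ modulo $R$ are precisely the tuples $(u_is_i)_i$ with $u\in V^{g+1}$. By Lemma~\ref{lem-uniform}, conditionally on $N_\alpha\subseteq R$, the vectors $u_i=\alpha(s_i)s_i \bmod R^*$ are therefore independent and uniform in $V$. Their span is the image of $N_\alpha$, so by (A) they span $V$ if and only if $N_\alpha=R$. Together with \eqref{eq-contain}, this gives
\[ \Prob(N_\alpha=R)=\rho_m/|B(\Gt)|. \]

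A surjection $\pi:E\to\Gt$ has kernel of odd order, so $\pi(s)\in B(\Gt)$. By Lemma~\ref{lem-uniform}, there are exactly $|B(\Gt)|$ such surjections, and each is an automorphism of $E$ followed by reduction modulo $R$. Hence $\ker\pi=\beta(R)\subseteq\Phi$ for some $\beta\in\Aut(E)$. Since $N_{\beta\alpha\beta^{-1}}=\beta(N_\alpha)$, the events $N_\alpha=\ker\pi$ and $N_\alpha=R$ are equally likely. The number of $\pi$ with kernel $N_\alpha$ is $|\Aut(\Gt)|$ if $E/N_\alpha\cong\Gt$, and $0$ otherwise. Summing over $\pi$, we obtain
\[ |\Aut(\Gt)|\cdot\Prob(E/N_\alpha\cong\Gt)=|B(\Gt)|\cdot\Prob(N_\alpha=R)=\rho_m. \]

We have just seen that $E/N_\alpha\cong\Gt$ forces $N_\alpha\subseteq\Phi$. By Lemmas~\ref{lem-model} and~\ref{lem-tilde} and by \eqref{eq-contain},
\[ \Meas_k(G)=\frac{\Prob(E/N_\alpha\cong\Gt)}{\Prob(N_\alpha\subseteq\Phi)}=\frac{|B(E/\Phi)|}{|\Aut(\Gt)|}\,\rho_m. \]
Finally, the involutions of $E/\Phi$ are the elements $a\sigma$ with $a\in\F_p^g$. A tuple $(a_i\sigma)_i$ generates if and only if $a_1-a_0,\dots,a_g-a_0$ is a basis, so $|B(E/\Phi)|=p^g|\GL_g(\F_p)|$.
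\end{proof}

It remains to express this in the terms of \cite{BBH2}. If $G$ has rank $g$ and $p$-class $c$, write $G\cong F_c/R$ and put $h(G)=\dim R/R^*$. This is the rank of the $p$-multiplicator of $G$ minus the rank of its nucleus, and it does not depend on $R$ \cite{O}.

\begin{theorem}[Boston--Bush--Hajir]\label{thm-main}
Suppose $G$ is a Schur$+1$ $\sigma$-ancestor group with rank $g$ and $p$-class $c$. Put $h=h(G)$ and $r=r(G)$. Then
\[ \Meas_c(G)=\frac{y(G)}{|\Aut_\sigma(G)||G|}\,p^{g(g+1)}\,\frac{\eta_g(p)\,\eta_{g+1}(p)}{\eta_{g+1-h}(p)}. \]
When $G$ is itself a Schur$+1$ $\sigma$-group,
\[ \Meas(G)=\frac{y(G)}{|\Aut_\sigma(G)||G|}\,p^{g(g+1)}\,\frac{\eta_g(p)\,\eta_{g+1}(p)}{\eta_{g+1-r}(p)}, \]
and when it is not, $\Meas(G)=0$.
\end{theorem}

\begin{proof}
We have $p^g|\GL_g(\F_p)|=p^{g(g+1)}\eta_g$. By Lemma~\ref{lem-tilde}, the two displayed expressions are thus the value in Proposition~\ref{prop-count} for $m=h$ and $m=r$. We check the hypotheses of the proposition.

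Let $H$ be a Schur$+1$ $\sigma$-group of rank $g$, with $\sigma$ as in Definition~\ref{def-schur} and generators $z_1,\dots,z_g$. The elements $z_i^{-1}\sigma(z_i)$ are inverted by $\sigma$ and congruent to $z_i^{-2}$ modulo $\Phi(H)$. Hence $x_i\mapsto z_i^{-1}\sigma(z_i)$ defines a $\sigma$-equivariant surjection $F\to H$, with kernel $M\subseteq\Phi(F)$. By (B), the space $M/M^*$ is inverted by $\sigma$ and has dimension $r(H)\leq g+1$. Let $R$ be the image of $M$ in $F_k$. Then $F_k/R\cong H_k$, and
\[ R/R^*\cong MP_k(F)/M^*P_k(F) \]
is a quotient of $M/M^*$. So the proposition applies to $H_k$ for every $k\geq1$.

For the first formula, choose $H$ with $H_c\cong G$ and take $k=c$; then $m=h$ by definition. For the second, take $H=G$ and any $k>c$. From $P_c(F)\subseteq M$ we get $P_k(F)\subseteq M^*$, so $R/R^*\cong M/M^*$ and $m=r$.

Lastly, suppose that $\Meas_k(G)\neq0$ for some $k>c$. Choose $v\in X_k^{g+1}$ with $F_k/\langle v\rangle\cong G$, and let $M\subseteq\Phi(F)$ be the preimage of $\langle v\rangle$. It is $\sigma$-invariant, and again $P_k(F)\subseteq M^*$. So $M/M^*$ is spanned by the images of the $g+1$ elements $v_i$, which $\sigma$ inverts. By (B), we have $g\leq r\leq g+1$, and the GI-automorphism of $G$ induced by $\sigma$ inverts $H^2(G,\F_p)$. Hence $G$ is a Schur$+1$ $\sigma$-group.
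\end{proof}

The passage between $H^2$ and $R/R^*$ in this last proof is the usual one; compare \cite{BBH2} and \cite{Bush}.

\begin{remark}
If $G=G_K$, then $\Gt$ is the Galois group of the $p$-class tower of $K$ over $\Q$. By Lemma~\ref{lem-tilde}, the factor $y(G)/(|\Aut_\sigma(G)||G|)$ is just the weight $1/|\Aut(\Gt)|$ of that group.
\end{remark}

\begin{remark}
The imaginary case, with $g$ relations, corresponds to $v_0=1$, that is, to automorphisms fixing $s_0=\sigma$. Require all automorphisms and surjections above to send $\sigma$ to $\sigma$, and all tuples of involutions to begin with $\sigma$. For $m\leq g$, the proof of Proposition~\ref{prop-count} then gives the measure
\[ \frac{|\GL_g(\F_p)|}{|\Aut_\sigma(G)|}\cdot\frac{\eta_g}{\eta_{g-m}}. \]
This is the formula of \cite{BBH1}, in the unconditional form established in \cite{BW}.
\end{remark}

\subsection{Two examples}\label{ss-examples}

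Let $g=1$ and $G=\Z/p^c$, so that $h=0$ and $r=1$. The group $\Gt$ is dihedral, with $p^{2c-1}(p-1)$ automorphisms. We get $\Meas_c(G)=p^{2-2c}$ and $\Meas(G)=p^{2-2c}(1-p^{-2})$. These are the probabilities that the ideal generated by two random elements of $p\Z_p$ is contained in, respectively equal to, $p^c\Z_p$.

Let $p=3$ and $g=c=2$, and let $G$ be the non-abelian group of order $27$ and exponent $3$. Here $h=2$, $y(G)=3$ and $\Aut_\sigma(G)\cong\GL_2(\F_3)$, so $|\Aut(\Gt)|=3^2|\GL_2(\F_3)|$. Hence $\Meas_2(G)=\rho_2=\frac{26}{27}\cdot\frac{8}{9}=\frac{624}{729}$, which is the value found by listing tuples in \cite[Example~2.11]{BBH2}.

\end{document}
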